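# Staircase law for the intermittent emission from a Bose-Einstein condensate in a one-dimensional lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, in the limit of weak coupling, the stair-like decay of a condensate with modulated interactions in a three-site trap attached to two semi-infinite leads. Starting from the mean-field equations of the infinite lattice, we prove that the trapped particle number converges to an explicit finite staircase for all drive strengths outside a discrete set. The plateau heights obey an elementary recursion, and each intermediate plateau lasts a time given by one logarithm divided by a known growth rate. We also obtain the critical drive for every additional burst, and show that the number of bursts grows as $R/(2\ln R)$ with the ratio $R$ of drive to leakage. The intermittency results from the coherent return of pairs to the ground mode, and it disappears when the drive is tuned close enough to the shifted resonance.

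## I. INTRODUCTION

A condensate whose interaction strength oscillates in time can eject its atoms in collective jets [1]. The early, exponential stage of this process is described by Bogoliubov theory [2]. The later stages are harder to treat, because depletion and escape act together.

Lattice models make this regime accessible. Lai, Yu and Mueller studied a single site coupled to a lead [3], and then a two-site trap in which the drive pumps a leaky collective mode above a threshold [4]. Related work considered unequal drives and interference [5]. For a three-site trap, Lai, Li, Liu and Yu [6] found numerically that the emission is intermittent, so that the trapped number descends a staircase. They counted plateaus up to a fixed time and described the duration of the first one by a decaying exponential in the drive strength, but left the timing of the bursts open analytically. We know of no formula for the heights, number or durations of the plateaus.

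Similar effects occur in other contexts. Pulsations near a separatrix are known for condensates in optical lattices [7], and sequences of plateaus with logarithmic delays appear in driven Kerr networks [8]. Coppini, Grinevich and Santini showed that a small loss can control the recurrence times of modulation instability [9], and a mechanism of that kind fixes our waiting times. Here, however, the loss is of leading order and changes the population at every burst. We use the two-mode picture of Ref. [4], together with radiative damping [10], averaging [11], Fenichel coordinates [12] and Melnikov's method [13]. The new result is the full staircase, with a proof that the infinite lattice follows it.

Section II defines the model and the limit. Section III gives the amplitude equations and an exact burst solution. Section IV states the staircase law and compares it with Ref. [6], and Sec. V concludes. The proofs are completed in the appendices.

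## II. THEORETICAL MODEL

We take the mean-field equations of Ref. [6], with no static interaction and with $\hbar=J_l=1$:

$$
\begin{aligned}
i\dot a_0&=\left(V+g\sin\omega t\,|a_0|^2\right)a_0-J_cc_0-J_ha_1,\\
i\dot c_0&=\left(V+g\sin\omega t\,|c_0|^2\right)c_0-J_c(a_0+b_0),\\
i\dot a_1&=-J_ha_0-a_2,\qquad i\dot a_j=-a_{j-1}-a_{j+1}\quad(j\ge2).
\end{aligned}\tag{1}
$$

The same equations hold with $a$ and $b$ exchanged, and we consider symmetric states, $a_j=b_j$. The trap amplitude is $\psi=(a_0,c_0,b_0)$, and $N_{\rm tot}=|\psi|^2$.

The isolated trap has two symmetric modes,

$$
u_{P,M}=\left(\tfrac12,\pm\tfrac1{\sqrt2},\tfrac12\right),\qquad e_{P,M}=V\mp\sqrt2J_c ,
$$

separated by $\Omega=2\sqrt2J_c$. We assume $e_P<-2<e_M<2$, so that P is bound and M leaks. The leads add the self-energy

$$
\Sigma(z)=\tfrac14J_h^2\left(z-\sqrt{z^2-4}\right)
$$

to every matrix element between these modes. The width of M and the detuning of the drive are

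$$
\gamma=\tfrac14J_h^2\sqrt{4-e_M^2},\qquad
\delta=\Omega+\operatorname{Re}\Sigma(e_M)-\Sigma(e_P)-\tfrac12\omega .\tag{2}
$$

These level shifts and this width are half of those printed in Ref. [6], because only half of each mode sits on the end sites.

The drive is switched on at $t=0$, when $N_{\rm tot}=N_0$. We treat two preparations: $\psi=\sqrt{N_0}\,u_P$ with empty leads (labeled $\iota=1$), and the ground state of the whole lattice ($\iota=0$). No seed is added. The dimensionless parameters are

$$
R=\frac{3gN_0}{16\gamma},\qquad d=\frac{\delta}{\gamma},\qquad \varepsilon=\frac{\gamma}{\Omega}.\tag{3}
$$

We let $J_h\to0$ with $V$, $J_c$, $N_0$, $R>0$ and $d\ne0$ fixed, so that $g$ and $\varepsilon$ are both proportional to $J_h^2$. This includes the frequency $\omega=4\sqrt2J_c$ of Ref. [6], for which $d$ does not depend on $J_h$.

## III. PERTURBATIVE SOLUTIONS

Let $x$ and $y$ be the rescaled populations of P and M, and let $w$ be their coherence, with $|w|^2=xy$. Appendix A defines these variables and proves that, uniformly for all $t\ge0$,

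$$
\frac{N_{\rm tot}}{N_0}=\frac{x+y}{R}+O(\varepsilon)
$$

and

$$
\begin{aligned}
x'&=-2\operatorname{Re}w^2+2\varepsilon\alpha\operatorname{Im}w^2+O(\varepsilon^2),\\
y'&=2\operatorname{Re}w^2-2y+O(\varepsilon^2),\\
w'&=(x-y+i\varepsilon\alpha y)\,\bar w-\left[1+i(d_\varepsilon+\varepsilon\eta)\right]w+O(\varepsilon^2).
\end{aligned}\tag{4}
$$

The prime refers to the slow time $\tau=\gamma_\varepsilon t$. Here $\gamma_\varepsilon=\gamma[1+O(\varepsilon)]$ and $d_\varepsilon=d+O(\varepsilon)$ are smooth in $\varepsilon$, and

$$
\alpha=\frac{\Omega e_M}{4-e_M^2}+\frac23,\qquad \eta=(\partial_y-\partial_x)\Phi,\qquad
\Phi=-\frac{4}{27}y(x+y)^2-\frac14xy(x-y).
$$

The initial values are $x(0)=R+O(\varepsilon)$ and

$$
w(0)=\varepsilon R\left[\iota(p-i)+\tfrac49iR\right]+O(\varepsilon^2),\qquad p=\frac{e_M}{\sqrt{4-e_M^2}} .\tag{5}
$$

At $\varepsilon=0$, every state with $x=r$ and $w=0$ is stationary. Its transverse exponents are $\lambda(r)$ and $-\lambda(r)-2$, where

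$$
\lambda(r)=\sqrt{r^2-d^2}-1 .
$$

It is therefore unstable for $r>R_1\equiv\sqrt{1+d^2}$. At $r=R$ the growing component is $(R+\mu)\operatorname{Re}w+d\operatorname{Im}w$, with $\mu=\sqrt{R^2-d^2}$. By Eq. (5), its initial value is $\varepsilon R\sigma+O(\varepsilon^2)$, where

$$
\sigma=\iota p(R+\mu)+d\left(\tfrac49R-\iota\right).\tag{6}
$$

Isolating $\mu$ and squaring shows that $\sigma$ vanishes for at most two values of $R$.

The nonlinear motion is organized by the energy $E=\operatorname{Im}w^2+d_\varepsilon y+\varepsilon\Phi$. Equation (4) gives

$$
(\operatorname{Im}w^2)'=2\varepsilon\alpha xy^2-2\operatorname{Im}w^2-2(d_\varepsilon+\varepsilon\eta)\operatorname{Re}w^2+O(\varepsilon^2).
$$

The terms in $\operatorname{Re}w^2$ cancel in $E'$. Using $\Phi-y\partial_y\Phi=\frac5{108}xy^2+\frac8{27}y^3$, we find

$$
E'=-2E+\varepsilon F+O(\varepsilon^2),\qquad F=2y^2\left(\beta x+\tfrac8{27}y\right),\qquad \beta=\alpha+\tfrac5{108}.\tag{7}
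$$

For $\varepsilon=0$ the surface $E=0$ is invariant, and the motion on it can be integrated. Define

$$
f(\theta)=|d|\cosh\theta-\theta ,
$$

a strictly convex function with its minimum at $a_c=\operatorname{arcsinh}(1/|d|)$. An unstable state has $r=|d|\cosh a$ with $a>a_c$. Substitution shows that Eq. (4) at $\varepsilon=0$ is solved by

$$
x=|d|\cosh\theta,\quad y=f(a)-f(\theta),\quad w^2=y\,(|d|\sinh\theta-id),\quad \theta'=-2y .\tag{8}
$$

The two signs of $w$ give the two branches of the unstable manifold. The variable $\theta$ decreases from $a$ to the other zero $b(a)$ of $y$, determined by

$$
f(b)=f(a),\qquad -a<b<a_c .\tag{9}
$$

Along the way $x+y=r-(a-\theta)$. Equation (8) thus describes one burst, which takes the population from $|d|\cosh a$ to $|d|\cosh b$. The final state is again unstable precisely when $b<-a_c$.

## IV. ANALYTICAL RESULTS

### A. The staircase

Set $r_0=R$. As long as $r_n>R_1$, define

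$$
a_n=\operatorname{arccosh}\frac{r_n}{|d|},\qquad r_{n+1}=|d|\cosh b(a_n).\tag{10}
$$

Whenever $b(a_n)<0$, which includes every step except possibly the last, this is equivalent to

$$
r_n-r_{n+1}=\operatorname{arccosh}\frac{r_n}{|d|}+\operatorname{arccosh}\frac{r_{n+1}}{|d|}.\tag{11}
$$

Every step before the last exceeds $2a_c$, so the sequence stops at some $r_m\le R_1$. For $1\le n\le m$, let $\theta_n$ be the solution of Eq. (8) with $a=a_{n-1}$ and $\theta_n(0)=a_c$.

Whether one burst triggers the next on schedule depends on the integral

$$
\mathcal M(a)=\int_{-\infty}^{\infty}e^{2s}F(s)\,ds ,\tag{12}
$$

taken along Eq. (8) with $\theta=0$ at $s=0$. We call $R$ *regular* if:

1. $r_m\neq R_1$;
2. $\sigma\ne0$, when $m\ge1$;
3. $\mathcal M(a_n)\ne0$ for $0\le n\le m-2$.

Appendix B shows that every bounded interval contains only finitely many values of $R$ that are not regular. The third condition holds automatically if $\beta\ge0$.

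**Theorem.** *Let $R$ be regular, and choose any $T_\varepsilon=o(\varepsilon^{-3})$. For either preparation there are times $0=t_0<t_1<\dots<t_m$ such that, as $J_h\to0$, the solution of Eq. (1) satisfies*

$$
\frac{N_{\rm tot}(t)}{N_0}=1-\frac1R\sum_{n=1}^m\Big[a_{n-1}-\theta_n\big(\gamma(t-t_n)\big)\Big]+o(1)\tag{13}
$$

*uniformly on $0\le t\le T_\varepsilon$, and*

$$
\gamma\,(t_{n+1}-t_n)=\frac{\ln(1/\varepsilon)}{\sqrt{r_n^2-d^2}-1}+O(1),\qquad 0\le n<m .\tag{14}
$$

The proof is given in Appendix C. The plateau heights are $N_n=N_0r_n/R$. Each burst lasts a time of order $1/\gamma$, so the plateaus are longer than the bursts by a logarithm, and each is longer than the one before. Well above threshold, the leading term of Eq. (14) is $16\ln(1/\varepsilon)/(3gN_n)$. The dependence on the drive is therefore algebraic rather than exponential.

The same logarithm appears for two different reasons. The first burst grows from the switch-on amplitude in Eq. (5). Each later burst grows from the energy, of order $\varepsilon\mathcal M$, left by its predecessor. If the corrections of order $\varepsilon$ were dropped from Eq. (4), $E$ would decay from its initial value of order $\varepsilon^2$, and the later waiting times would be wrong at leading order.

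### B. Number of bursts

The map $a\mapsto-b(a)$ is increasing. Iterating it backward from $a_c$ gives the critical drives

$$
R_1=\sqrt{1+d^2},\qquad R_{n+1}-A(R_{n+1})=R_n+A(R_n),\tag{15}
$$

where $A(r)=\operatorname{arccosh}(r/|d|)$ and $R_{n+1}>R_n$. There are exactly $m$ bursts for $R_m<R<R_{m+1}$, and none for $R<R_1$.

For large $n$ we have $R_{n+1}-R_n=O(\ln R_n)$, $A'=O(1/r)$ and $A''=O(1/r^2)$. Expanding about the midpoint of each interval gives

$$
\int_{R_n}^{R_{n+1}}\frac{dr}{2A(r)}=1+O\!\left(\frac{\ln^2R_n}{R_n^2}\right).
$$

The errors are summable because $R_n\ge2(n-1)a_c$. Hence, as $R\to\infty$ at fixed $d$,

$$
m=\frac{|d|}{2}\operatorname{Shi}\big(A(R)\big)+O(1)\sim\frac{R}{2\ln R},\tag{16}
$$

where $\operatorname{Shi}(a)=\int_0^a s^{-1}\sinh s\,ds$. After the last burst $|d|\le r_m<R_1$, so the final plateau obeys

$$
\frac{16|\delta|}{3g}\le N_m<\frac{16\sqrt{\gamma^2+\delta^2}}{3g}.
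$$

Equation (8) also shows why the emission pauses. In a strong burst, $y$ rises to $f(a)-f(a_c)=r-O(\ln r)$, so almost all atoms enter the leaky mode. Yet only $a-b\approx2\ln(2r/|d|)$ of them escape. When $\theta$ passes zero, the pair current $\operatorname{Re}w^2$ changes sign and the drive returns the others to P. The regrowth on a plateau agrees with the build-up picture of Ref. [6], but a strong burst ends mainly through this return rather than through drainage into the leads.

The detuning is essential. Equation (15) implies $R_2>R_1+2\operatorname{arcsinh}(1/|d|)$, which diverges as $d\to0$. At fixed $R>1$, a sufficiently small detuning therefore leaves a single burst. At $\omega=4\sqrt2J_c$, the detuning comes entirely from the level shifts caused by the leads.

### C. Comparison with earlier simulations

Reference [6] uses $V=-3$, $J_c=1$, $J_h=0.1$, $N_0=4$ and $\omega=4\sqrt2$. These values give

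$$
\gamma=3.05\times10^{-3},\quad d=-0.908,\quad \varepsilon=1.08\times10^{-3},\quad \beta=-2.307,\quad R=246.2\,g .
$$

Appendix B shows that every $R$ up to $24.62$, that is, $g\le0.1$, is then regular apart from the thresholds $R_n$. Evaluating Eqs. (10) and (15) gives the first five critical drives, $g=0.0055$, $0.019$, $0.041$, $0.068$ and $0.099$, and the following heights.

| $g$ | Plateau heights $N_0,N_1,\dots$ |
|---|---|
| 0.05 | 4, 2.07, 0.72, 0.31 |
| 0.1 | 4, 2.76, 1.67, 0.78, 0.23, 0.21 |

The third plateau for $g=0.1$ lies below the second for $g=0.05$, as observed in Ref. [6]. The first two jumps in the plateau count reported there, near $g=0.02$ and $0.054$, refer to times up to $t=1000$. As expected for a finite window, they exceed our first two thresholds.

The constant in Eq. (14) for $n=0$ can be estimated by extrapolating the linear growth until $|w|^2=R^2/2$:

$$
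\gamma t_1\approx\frac1{\mu-1}\ln\frac{\mu\sqrt{1+\mu/R}}{\varepsilon|\sigma|}.
$$

This estimate is not part of the theorem. With empty leads it gives $t_1\approx178$ for $g=0.05$ and $t_1\approx85$ for $g=0.1$, with no adjustable parameter. The build-up times reported in Ref. [6] are $175$ and $90$. The preparation $\iota=0$ gives a longer delay, about $235$ for $g=0.05$.

## V. SUMMARY AND OUTLOOK

We have shown that the intermittent decay of the three-site trap follows a finite chain of exactly solvable bursts. Equations (10), (13) and (14) give the heights, shapes and waiting times, while Eqs. (15) and (16) give the number of steps. The result holds for the infinite lattice through the whole depletion process, up to times $o(J_h^{-6})$. It predicts that a frequency shift of order $J_h^2$ can turn the staircase into a single pulse.

The theorem concerns symmetric mean-field states at fixed regular $R$. Its errors are not claimed to be uniform as $R\to\infty$, and Eq. (16) counts the steps of the limiting staircase. Static interactions, quantum fluctuations and the other resonance, at $\omega=2\sqrt2J_c$, require further work.

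## APPENDIX A: REDUCTION OF THE LATTICE EQUATIONS

**Linear propagator.** In the basis $u_P,u_M$, the trap block of the resolvent is

$$
\mathcal G=\mathcal G_0+\frac{\Sigma\,vv^T}{1-\Sigma\,(v_P+v_M)},\qquad v_j=\frac1{z-e_j},\qquad \mathcal G_0=\operatorname{diag}(v_P,v_M).
$$

Continue $\Sigma$ from the upper half-plane to the strip $|\operatorname{Im}z|\le1$, cut along the segments $\pm2-i[0,1]$. There $\Sigma=O(\varepsilon)$. By Rouché's theorem, $\mathcal G$ has exactly two poles $\nu_j=e_j+\Sigma(e_j)+O(\varepsilon^2)$. They are simple, with residues $\phi_j\phi_j^T$. The bound-state quantities $\nu_P$ and $\phi_P=u_P+O(\varepsilon)$ are real, and

$$
\phi_M=\left[1+\tfrac12\Sigma'(e_M)\right]u_M+\frac{\Sigma(e_M)}{\Omega}u_P+O(\varepsilon^2).\tag{A1}
$$

In the inverse Laplace transform of $\mathcal G-\mathcal G_0$, move the contour to $\operatorname{Im}z=-1$. On that line the difference is $O(\varepsilon(1+|z|)^{-2})$, so the line contributes $O(\varepsilon e^{-t})$. The jump across a cut at depth $s$ is $O(\varepsilon\sqrt s)$. The trap propagator is therefore

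$$
\mathcal U(t)=\sum_{j=P,M}e^{-i\nu_jt}\phi_j\phi_j^T+O\!\left(\varepsilon(1+t)^{-3/2}\right).\tag{A2}
$$

**Two modes.** Let $\mathcal F$ have components $g\sin\omega t\,|\psi_l|^2\psi_l$. Conservation of the total norm bounds $\psi$, so $\mathcal F=O(\varepsilon)$ for all time. Define $P$ and $M$ by

$$
i\dot P=\nu_PP+\phi_P^T\mathcal F,\qquad i\dot M=\nu_MM+\phi_M^T\mathcal F ,
$$

with initial values given by the pole terms of the undriven solution. These are a real $P(0)=\sqrt{N_0}+O(\varepsilon)$ and $M(0)=\iota\sqrt{N_0}\,\Sigma(e_M)/\Omega+O(\varepsilon^2)$. Duhamel's formula and Eq. (A2) give

$$
\psi=P\phi_P+M\phi_M+O\!\left(\varepsilon(1+t)^{-3/2}+\varepsilon^2\right).
$$

In particular, $P$ and $M$ are bounded.

Put $\chi=\omega t/2$, and remove the phases $e^{-i\nu_Pt}$ from $P$ and $e^{-i\nu_Pt-i\chi}$ from $M$. Then $z=(P,M)$ obeys

$$
\dot z=Lz+g\,h(\chi,z)+O\!\left(\varepsilon^2(1+t)^{-3/2}+\varepsilon^3\right).
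$$

Here $h$ is cubic and $2\pi$-periodic in $\chi$, and

$$
L=\operatorname{diag}\big(0,-\gamma_\varepsilon(1+id_\varepsilon)\big),\qquad \nu_M-\nu_P-\tfrac12\omega=\gamma_\varepsilon(d_\varepsilon-i).
$$

Adding to $z$ the integral from $t$ to $\infty$ of the decaying error changes $z$ by $O(\varepsilon^2)$ and leaves an error $O(\varepsilon^3)$.

**Averaging.** Let $q$ be the zero-mean time primitive of $h-\langle h\rangle$, where brackets denote the average over $\chi$. The second-order averaging transformation [11], $z=\tilde z+gq+O(\varepsilon^2)$, gives

$$
\dot{\tilde z}=L\tilde z+g\langle h\rangle+g^2\langle Dh\,q\rangle+O(\varepsilon^3).
$$

The cross terms with $L$ average to zero because $\langle q\rangle=0$. The remainder is uniform in time because $z$ is bounded. We now drop the tildes.

The first-order terms are $-\frac g2K_1M^2\bar P$ in $\dot P$ and $\frac g2K_2P^2\bar M$ in $\dot M$, where

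$$
K_1=\sum_l\phi_{P,l}^2\phi_{M,l}^2,\qquad K_2=\sum_l\phi_{P,l}^2|\phi_{M,l}|^2 .
$$

We have $\sum_l u_{P,l}^2u_{M,l}^2=3/8$ and $\sum_l u_{P,l}^3u_{M,l}=-1/8$. With Eq. (A1), these give $K_2=3/8+O(\varepsilon)$ and

$$
\frac{K_1}{K_2}=1+i\left[\operatorname{Im}\Sigma'(e_M)+\frac{2\gamma}{3\Omega}\right]+O(\varepsilon^2)=1+i\varepsilon\alpha+O(\varepsilon^2).
$$

In the second-order term we may replace $\phi_j$ by $u_j$ and $\omega/2$ by $\Omega$. Then $gh$ is generated by the Hamiltonian

$$
W=\frac g2\sin2\chi\left[\frac38(\mathcal N^2+X^2)-\frac14\mathcal NX\right],
$$

where $\mathcal N=|P|^2+|M|^2$ and $X=\bar PMe^{-i\chi}+{\rm c.c.}$ Write $W=\sum_lW_le^{il\chi}$. The coefficient $W_2$ is purely imaginary, and the others with $l\geq1$ are

$$
W_1=\frac{ig}{16}\mathcal N\bar PM,\qquad W_3=\frac{ig}{16}\mathcal NP\bar M,\qquad W_4=-\frac{3ig}{32}(P\bar M)^2 .
$$

Define the bracket $\{B,C\}=\sum_j(\partial_{z_j}B\,\partial_{\bar z_j}C-\partial_{\bar z_j}B\,\partial_{z_j}C)$. By the Jacobi identity, $g^2\langle Dh\,q\rangle$ is generated by

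$$
H_2=\sum_{l\ge1}\frac{\{W_l,\bar W_l\}}{l\Omega}
=\frac{g^2}{16\Omega}\left(|P|^2-|M|^2\right)\left(\frac{\mathcal N^2}{24}-\frac{9|PM|^2}{64}\right),
$$

where we used $\{\bar PM,P\bar M\}=|P|^2-|M|^2$.

Finally, set

$$
(x,y,w)=\frac{gK_2}{2\gamma_\varepsilon}\left(|P|^2,|M|^2,\bar PM\right).
$$

In these variables and in slow time, $H_2$ becomes $\varepsilon[\Phi+\frac2{27}(x+y)^3]+O(\varepsilon^2)$. The term in $(x+y)^3$ affects only the common phase, and Eq. (4) follows.

At $M=0$, the M component of $h$ is $(e^{3i\chi}-e^{-i\chi})|P|^2P/16$. The averaging transformation therefore adds $igN_0^{3/2}/(12\Omega)+O(\varepsilon^2)$ to $M(0)$. Together with $\Sigma(e_M)/\Omega=\varepsilon(p-i)$, this proves Eq. (5).

## APPENDIX B: REGULAR DRIVE STRENGTHS

Suppose $b(a)<0$. Changing variables in Eq. (12) gives

$$
\mathcal M(a)=\int_b^a\varpi\left(\beta x+\tfrac8{27}y\right)d\theta,\qquad
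\varpi(\theta)=y(\theta)\exp\left(-\int_0^\theta\frac{d\vartheta}{y(\vartheta)}\right).
$$

This is positive if $\beta\ge0$.

In general, substitute $\theta=b+(a-b)u$. The integrand becomes $u^{1-1/|f'(b)|}(1-u)^{1+1/f'(a)}$ times a function analytic in $a$ and in $u\in[0,1]$. Both exponents are positive, so $\mathcal M$ is analytic in $a$.

Since $d\varpi/d\theta=-|d|\sinh\theta\;\varpi/y$, we have $\varpi\le y(0)<r$. Hence $\int\varpi x\,d\theta<2r^2$. For large $a$, both $y$ and $\varpi$ equal $r[1+o(1)]$ on $|\theta|\le a/2$, so

$$
\int\varpi y\,d\theta\ge ar^2[1+o(1)].
$$

Thus $\mathcal M>0$ for large $a$, and $\mathcal M$ has finitely many zeros on $a\ge A(R_2)$. Each $a_n$ increases strictly with $R$, and $m$ is bounded on bounded intervals. Together with Eqs. (6) and (15), this shows that a bounded interval contains finitely many values of $R$ that are not regular.

For an explicit test, integrate the derivative of $(\theta-c)\varpi y$, with any constant $c$:

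$$
\int_b^a\varpi y\,d\theta=\int_b^a\varpi x\,Q\,d\theta,\qquad
Q=(\theta-c)\left(2\tanh\theta-\frac1{|d|\cosh\theta}\right).
$$

For the parameters of Sec. IV C and $R\le24.62$, every burst lies in $-3.63\le\theta\le4$. Take $c=0.1$. Then $Q<6.6$ for $|\theta|\le2$. Outside that range $Q$ increases with $|\theta|$ up to the endpoints, where it is below $7.7$. Since $\beta+\frac8{27}\times7.7<0$, we obtain $\mathcal M<0$. Equation (6), with $p=-1.301$, gives $\sigma<0$ for $R>R_1$ and both preparations.

## APPENDIX C: PROOF OF THE THEOREM

Let $X_\varepsilon$ be the vector field of Eq. (4) without its remainders, in the coordinates $(x,w)$ with $y=|w|^2/x$. The true solution obeys $X_\varepsilon$ up to a forcing $O(\varepsilon^2)$. The line $w=0$ consists of equilibria of $X_\varepsilon$. Along $X_\varepsilon$ itself, the remainder in Eq. (7) is $O(\varepsilon^2y^2)$.

We use the following form of Fenichel's theorem [12]. Near a normally hyperbolic line of equilibria with one unstable and one stable direction, there are coordinates $(\xi,\zeta,\rho)$ in which

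$$
\xi'=\Lambda_+\xi,\qquad \zeta'=\Lambda_-\zeta,\qquad \rho'=\Lambda_0\,\xi\zeta .
$$

They have any prescribed finite smoothness, also in parameters, and on the line $\Lambda_\pm$ are the transverse exponents.

Near a point $r>R_1$, choose $\rho=x$ on the line. The true solution then satisfies

$$
\begin{aligned}
\xi'&=\left[\lambda(\rho)+O(\varepsilon+|\xi|+|\zeta|)\right]\xi+O(\varepsilon^2),\\
\zeta'&=-\left[\lambda(\rho)+2+O(\varepsilon+|\xi|+|\zeta|)\right]\zeta+O(\varepsilon^2),\\
\rho'&=O(|\xi\zeta|+\varepsilon^2),
\end{aligned}\tag{C1}
$$

in a box $|\xi|,|\zeta|,|\rho-r|\le\varrho$, where $\varrho$ is small and independent of $\varepsilon$.

**Passage along a plateau.** Suppose that at some time, taken as $\tau=0$, the solution is inside the box with

$$
\rho=r+O(\varepsilon),\qquad C^{-1}\varepsilon\le|\xi|\le C\varepsilon .\tag{C2}
$$

The forcing contributes only $O(\varepsilon)$ to $\xi'/\xi$. Hence $|\xi|$ grows at a rate bounded below, and the solution leaves the box after a time $T=O(\ln\varepsilon^{-1})$.

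The product $\xi\zeta$ is damped at a rate of at least $1$, so

$$
|\xi\zeta|=O(\varepsilon e^{-\tau}+\varepsilon^2).
$$

It follows that $\rho=r+O(\varepsilon)$ throughout. As $\zeta$ contracts, the exit occurs at $|\xi|=\varrho$.

Moreover, $\int_0^T(|\xi|+|\zeta|)\,d\tau=O(1)$. Integrating $\xi'/\xi$ and then using the bound on $\xi\zeta$ gives

$$
T=\frac{\ln(1/\varepsilon)}{\lambda(r)}+O(1),\qquad \zeta(T)=o(\varepsilon).\tag{C3}
$$

**From one plateau to the next.** The exit point is within $O(\varepsilon)$ of a point $\Gamma(s_1)$ on one branch $\Gamma$ of Eq. (8). By Gronwall's inequality, the solution follows $\Gamma$ within $O(\varepsilon)$ for any fixed time.

Suppose that the endpoint $r_+$ of $\Gamma$ is unstable. Fix $s_2$ such that $\Gamma(s_2)$ is inside the box around $r_+$. At the corresponding time the solution has $\rho=r_++O(\varepsilon)$ and $\xi=O(\varepsilon)$. It remains to bound $|\xi|$ from below.

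By Eq. (C3), the exit point is within $o(\varepsilon)$ of the unstable manifold $\zeta=0$ of $X_\varepsilon$. On that manifold, integrate Eq. (7) from the infinite past, where $y$ decays exponentially. Then continue the integration along the true solution up to $s_2$. This gives

$$
E=\varepsilon e^{-2s_2}\int_{-\infty}^{s_2}e^{2s}F(\Gamma(s))\,ds+o(\varepsilon).
$$

Compare this with the point that has the same $\zeta$ and $\rho$ but $\xi=0$. It lies on the stable manifold of $X_\varepsilon$, and along its forward orbit $y$ and $E=O(y)$ decay faster than $e^{-3s}$. Integrating Eq. (7) to the infinite future gives its energy,

$$
E^{\rm s}=-\varepsilon e^{-2s_2}\int_{s_2}^{\infty}e^{2s}F(\Gamma(s))\,ds+o(\varepsilon).
$$

In both formulas, dominated convergence allows us to evaluate $F$ on $\Gamma$. Therefore

$$
E-E^{\rm s}=\varepsilon e^{-2s_2}\mathcal M(a)+o(\varepsilon).
$$

The gradient of $E$ is bounded, so $\mathcal M(a)\ne0$ forces $|\xi|\ge C^{-1}\varepsilon$. This restores Eq. (C2) at $r_+$.

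Initially, Eq. (C2) holds by Eq. (5) and $\sigma\ne0$. Induction then produces all $m$ bursts. Define $t_n$ as the time at which the solution, timed from its $n$th exit point, corresponds to the point $\theta=a_c$ of $\Gamma$. Equation (C3) gives Eq. (14).

**The last plateau.** At $r_m<R_1$, both transverse exponents have negative real part. A quadratic Lyapunov function gives

$$
|w|\le C|w(0)|e^{-\kappa\tau}+C\varepsilon^2
$$

near this point, for some $\kappa>0$. Since $(x+y)'=O(|w|^2+\varepsilon^2)$, the population changes by $O(|w(0)|^2+\varepsilon^2\tau)$.

We may start this estimate arbitrarily far along the last burst, or at $t=0$ if $m=0$. The solution therefore stays near $r_m$, with an arbitrarily small change of population, for $\tau=o(\varepsilon^{-2})$. This corresponds to $t=o(\varepsilon^{-3})$.

**Uniform convergence.** Fix a large $S$. On each window $|\gamma(t-t_n)|\le S$, Gronwall's inequality gives Eq. (13). Outside these windows, Eq. (C1) and the last-plateau estimate show that both sides of Eq. (13) are within $O(e^{-\kappa S})+o(1)$ of the same plateau height, for some $\kappa>0$. Letting $\varepsilon\to0$ and then $S\to\infty$ completes the proof. ∎
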